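# Fixation of a dormancy trait at, near and above the invasion threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blath and Tóbiás found the limiting fixation probability, and the leading order of the fixation time, of a mutant with competition-induced dormancy whose birth rate is a fixed distance above an invasion threshold. We allow this distance $s$ to depend on the carrying capacity $K$. One explicit formula gives the fixation probability of a single mutant, up to a factor $1+o(1)$, for all $s\ge -o(K^{-1/2})$, including the threshold $s=0$. We also find the limit law of the fixation time in the critical window $s=O(1/K)$ and at every scale above it.

## 1. Introduction

### 1.1 The model

Fix $\lambda_1>\mu>0$, $\alpha,\sigma>0$, $\kappa\ge0$ and $p\in(0,1)$. The model of [BT] has $X$ residents, $A$ active mutants and $D$ dormant mutants. With $n=\alpha(X+A)/K$:

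- a resident gives birth at rate $\lambda_1$ and dies at rate $\mu+n$;
- an active mutant gives birth to an active mutant at rate $\lambda_2$, dies at rate $\mu+(1-p)n$, and becomes dormant at rate $pn$;
- a dormant mutant wakes at rate $\sigma$ and dies at rate $\kappa\mu$.

We let $\lambda_2\in(\mu,\lambda_1)$ depend on $K$. Put
$$r=\lambda_1-\mu,\quad N=\frac{Kr}{\alpha},\quad \gamma=\sigma+\kappa\mu,\quad \theta=\frac\sigma\gamma,\quad \rho=1-p\theta,\quad \Delta=p\theta r,$$
$$g=\gamma+\Delta,\qquad \ell_0=g/\gamma,\qquad \lambda_*=\lambda_1-\Delta,\qquad s=\lambda_2-\lambda_*.$$
The invasion condition of [BT] is $s>0$. In that case the invasion fitness $\tilde\lambda$ is the positive root of $\lambda^2+(g-s)\lambda=\gamma s$. Thus $\tilde\lambda\asymp s$ and $s/\tilde\lambda=\ell_0+O(s)$.

As in [BT], initially $X/N\to1$, $A=1$ and $D=0$. Let $T$ be the extinction time of the residents, and let Fix be the event that they die out before the mutants. Limits are as $K\to\infty$.

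### 1.2 Previous results

In this notation, Theorems 2.1 and 2.2 of [BT] say that for **fixed** $s>0$,
$$\mathbb P(\mathrm{Fix})\to \frac{s}{\lambda_2},\qquad \frac{T}{\log K}\to\frac1{\tilde\lambda}+\frac\rho s\quad\text{in probability on Fix}.\tag{1}$$
To my knowledge these are still the best results for this model. Later work adds gene transfer and mutation [BT2, BPT], or treats a Moran version [BLT], whose main theorem excludes the critical parameters.

Small selective advantages have been studied in other models.

- For competitive birth–death models without dormancy, [BBC] treats advantages larger than $K^{-1/2+c}$ with $c>0$. Parsons, Quince and Plotkin [PQ, PQP] derive diffusion approximations in the quasi-neutral case.
- At constant population size, [BGPW] proves Haldane's formula for Cannings models under moderate selection. In [BHTW] the leading order of the sweep time is proved for the Moran model.
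- Etheridge and de Oliveira Madeira [EM] obtain a diffusion limit for a seed-bank mutant in a Wright–Fisher model. They explicitly leave aside the passage from the branching phase to the diffusion phase.

Under strong selection, sharp approximations of the invasion phase, with a random time shift, are proved in [BHKK, BEM].

### 1.3 New results

For $y\in[0,1]$ and $S\in\mathbb R$ define
$$\ell(y)=\ell_0(1-y)+\rho y,\qquad w(y)=\lambda_*(1-y)+\rho^2\lambda_1y,$$
$$\omega=(\ell_0+\rho)\Big(\rho\lambda_1-\frac{\lambda_*}{\ell_0}\Big)+\frac{\rho\Delta(\gamma\mu-\rho r\lambda_1)}{g(r+g)},$$
$$\Psi_S(y)=\int_0^y\ell(z)\exp\Big(-\int_0^z\frac{S\ell+\omega}{w}\Big)dz,\qquad \Psi(S)=\Psi_S(1).$$
Then $\Psi_S$ is a scale function of the operator
$$\mathcal A_SH=y(1-y)\frac{w}{\ell^2}\,(H''+k_SH'),\qquad k_S=\frac{S\ell+\omega}{w}-\frac{\ell'}{\ell}.$$

**Theorem 1 (fixation probability).**

(a) If $\sqrt N\min(s,0)\to0$, then
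$$\mathbb P(\mathrm{Fix})\sim\frac{\lambda_*}{\lambda_2\,N\,\Psi(Ns)}.$$

(b) If $s\to0$ and $Ns\to-\infty$, then $\mathbb P(\mathrm{Fix})=|s|\exp\big(-(1+o(1))N|s|\int_0^1\ell/w\big)$.

By Laplace's method, part (a) contains the following cases:
$$\mathbb P(\mathrm{Fix})\sim\begin{cases}s/\lambda_2,& Ns\to\infty,\\[2pt] 1/(N\Psi(S)),& Ns\to S\in\mathbb R,\\[2pt] \dfrac{|s|}{\rho^2\lambda_1}\exp\displaystyle\int_0^1\frac{Ns\,\ell+\omega}{w},& Ns\to-\infty,\ Ns^2\to0.\end{cases}$$

At the threshold, dormancy can do worse or better than the neutral value $1/N$. For $\kappa=0$, the constant $1/\Psi(0)$ tends to $\rho\lambda_1/\lambda_*<1$ as $\sigma\to0$. It tends to $2/(1+\rho)>1$ as $\sigma\to\infty$ and then $\mu\to0$.

**Theorem 2 (fixation time).** Let $\mathsf G_1,\mathsf G_2$ be independent standard Gumbel variables. The following hold conditionally on Fix.

(a) If $Ns\to S\in\mathbb R$, then $T/N$ converges in law. The limit has Laplace transform $\vartheta\mapsto\varphi_0(1)/\varphi_\vartheta(1)$, where $\mathcal A_S\varphi_\vartheta=\vartheta\varphi_\vartheta$, $\varphi_\vartheta(0)=0$ and $\varphi_\vartheta'(0)=1$.

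(b) If $Ns\to\infty$ and $s\to0$, then
$$s\Big(T-\frac1{\tilde\lambda}\log\frac{\ell_0Ns}{\lambda_*}-\frac\rho s\log\frac{Ns}{\rho\lambda_1}\Big)\Rightarrow \ell_0\mathsf G_1+\rho\,\mathsf G_2 .$$

(c) If $s\to s_\infty>0$, then
$$T-\frac{\log N}{\tilde\lambda}-\frac\rho s\log\frac{c_*Ns}{s+\rho\lambda_1}\Rightarrow-\frac{\log\mathcal W}{\tilde\lambda_\infty}+\frac{\rho}{s_\infty}\mathsf G_2 .$$
Here $\tilde\lambda_\infty=\lim\tilde\lambda$. The variable $\mathcal W$ is the branching martingale limit of Lemma 8, conditioned to be positive, and is independent of $\mathsf G_2$. The constant $c_*\in(0,\infty)$ is defined in Lemma 12.

In particular, $T=(1/\tilde\lambda+\rho/s)\log(Ns)+O_{\mathbb P}(1/s)$ whenever $Ns\to\infty$.

The proofs also show that, given Fix, the rescaled state at time $T$ is within $o_{\mathbb P}(1)$ of the mutant equilibrium. Both theorems therefore hold for the event $\{T_{S_\beta}<T_0^2\}$ and the time $T_{S_\beta}$ used in [BT]. They contain (1), and Theorem 2(c) sharpens (1) in its own regime. Negative $s$ bounded away from zero is not treated.

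**Method.** A diffusion limit alone does not determine a probability of order $1/N$. We compare generators instead, with an error that vanishes at both absorbing boundaries (Lemma 5). The comparison is therefore still accurate when only one mutant is present.

The projection along the flow is Katzenberger's device [Ka], and the corrector is an instance of the perturbed test function method. The division into phases follows [C], and the random shift in Theorem 2(c) follows the idea of [BHKK].

Constants $c,C>0$ do not depend on $K$ or on the state, and estimates hold for large $K$. Passing to subsequences, we assume that $s$ converges and that $Ns$ has a limit in $[-\infty,\infty]$.

## 2. The slow coordinate

The state $z=(x,a,d)=(X,A,D)/N$ jumps by $e/N$ at rate $Nq_e(z)$, where the seven functions $q_e$ are polynomials. Its generator is $\mathcal Lf=N\sum_eq_e\nabla_ef$, with $\nabla_ef=f(z+e/N)-f(z)$. Write $q_e^0$ for $q_e$ at $s=0$, and $\partial_e$ for the derivative in direction $e$. Put
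$$u=x+a-1,\quad v=\sigma d-\Delta a,\quad \xi=(u,v),\quad m=a+\theta d=\ell_0a+v/\gamma,\quad b=p\sigma+\Delta.$$
Note that $g-b=\gamma\rho>0$. The drift is
$$\begin{gathered}\dot x=-rux,\qquad \dot m=a(s-\rho ru),\qquad \dot a=-rua+v+sa,\\ \dot u=-r(1+u)u+v+sa,\qquad \dot v=rbau-gv-\Delta sa.\end{gathered}\tag{2}$$
For $s=0$, the segment $\Gamma=\{\xi=0,\ a=y\in[0,1]\}$ consists of equilibria. We call $\{a=d=0\}$ and $\{x=0\}$ the two *faces*.

**Lemma 3.** The limit $\Phi(z)=\lim_{t\to\infty}a(t)$ along the flow with $s=0$ is analytic near $\Gamma$ and constant along that flow. It equals $y$ on $\Gamma$, $0$ on the first face and $1$ on the second. For nonnegative $z$ near $\Gamma$,
$$\Phi=\frac m{\ell_0}\big(1+O(|\xi|)\big),\qquad 1-\Phi=x\big(1+O(|\xi|)\big).\tag{3}$$

*Proof.* Allow complex $(a,u,v)$ and let $U=rb|u|^2+|v|^2$. For $s=0$,
$$\dot U\le-2\big[r^2b(1-|u|)|u|^2-rb(1+|a|)|u||v|+g|v|^2\big].$$
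Since $b<g$, this is at most $-cU$ if $|\xi|$ is small and $|a|\le1+c$. Also $|\dot a|\le C|\xi|$. So on a complex neighbourhood of $\Gamma$, $\xi(t)$ decays exponentially and $a(t)$ converges uniformly. The limit is therefore holomorphic.

Both faces are invariant. Finally, $m(t)\to\ell_0\Phi$ and $x(t)\to1-\Phi$, so (3) follows by integrating $\dot m/m=O(|u|)$ and $\dot x/x=-ru$. ∎

Let $\psi(y)=y(1-y)$. As a function of the state, $\psi$ means $\psi(\Phi)\asymp xm$.

Put $\pi_e=m$ for resident jumps and $\pi_e=x$ for mutant jumps. If $G$ is smooth and constant on each face, then for $j\ge1$, along the whole jump,
$$|\partial_e^jG|\le C\pi_e,\qquad q_e\pi_e\le C\psi.\tag{4}$$
Indeed, resident jumps are parallel to the first face and mutant jumps are parallel to the second.

With $e_*=(0,1,0)$, define
$$G_1=a\,\partial_{e_*}\Phi,\qquad G_2=\tfrac12\sum_e q_e^0\,\partial_e^2\Phi,\qquad G_3=\tfrac12\sum_e q_e^0(\partial_e\Phi)^2.$$
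Let $\bar G_i(y)$ be their restrictions to $\Gamma$, and set $\mathcal G=N^{-1}\mathcal A_{Ns}$.

**Lemma 4.** There are constants $c_1,c_2,c_3$ such that, for nonnegative $z$ near $\Gamma$,
$$G_i=\bar G_i(\Phi)+c_ixv+O(\psi|\xi|).$$
Moreover, $(s\bar G_1+\bar G_2/N)H'+\bar G_3H''/N=\mathcal GH$.

*Proof.* The analytic function $G_i-\bar G_i(\Phi)$ vanishes on both faces and on $\Gamma$. It therefore equals $xf(a,u,v)$, with $f$ analytic and $f(a,0,0)=f(0,u,0)=0$. Hence $f(a,u,0)=O(a|u|)$ and
$$f(a,u,v)-f(a,u,0)=v\big(c_i+O(a+|\xi|)\big).$$
Since $a+|v|\le Cm$, the first claim follows.

For the second claim, fix $0<y<1$. Let
$$I(y)=\ell_0\log y-\rho\log(1-y),\qquad \tilde I(z)=\ell_0\log(m/\ell_0)-\rho\log x,$$
so that $I'=\ell/\psi$. By (2), the derivative of $\tilde I$ along the flow with $s=0$ is $\rho r\,uv/(\gamma m)$. Integrate it along the trajectory from the point with $a=y$, and linearise in $\xi$. This gives
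$$J:=I(\Phi)-\tilde I=\frac{\rho r}{gy}\int_0^\infty(e^{tB}\xi)_1(e^{tB}\xi)_2\,dt+O(|\xi|^3),\qquad B=\begin{pmatrix}-r&1\\ rby&-g\end{pmatrix}.$$

On $\Gamma$, the matrix $Q=\sum_e q_e^0\,ee^{\top}$ has entries $Q_{xa}=Q_{xd}=0$ and
$$Q_{xx}=2\lambda_1(1-y),\quad Q_{aa}=2\lambda_1y,\quad Q_{ad}=-(1+\theta)pry,\quad Q_{dd}=2pry.$$
Consequently
$$Q_{mm}=2\lambda_*y,\quad Q_{uu}=2\lambda_1,\quad Q_{uv}=-\Delta y(\gamma+\sigma+2\lambda_1),\quad Q_{vv}=2\Delta y(\sigma g+\Delta\gamma+\Delta\lambda_1).$$

On $\Gamma$, the gradient of $J$ vanishes and $\frac12\sum q_e^0\partial_e^2J=\rho r\Sigma_{uv}/(gy)$. Here $\Sigma=\int_0^\infty e^{tB}Q_{\xi\xi}e^{tB^\top}dt$ solves $B\Sigma+\Sigma B^\top+Q_{\xi\xi}=0$. Eliminating $\Sigma_{uu}$ and $\Sigma_{vv}$ yields
$$(r+g)\gamma\ell\,\Sigma_{uv}=\tfrac12Q_{vv}+gQ_{uv}+gb\lambda_1y=\frac{\gamma\Delta y}{r}(\gamma\mu-\rho r\lambda_1).$$

Now differentiate $I(\Phi)=\tilde I+J$. We get $\bar G_1I'=1$ and $\bar G_3I'^2=w/\psi$, together with
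$$\bar G_2I'+\bar G_3I''=\frac{\rho\lambda_1}{1-y}-\frac{\lambda_*}{\ell_0y}+\frac{\rho r\Sigma_{uv}}{gy}.$$
Thus $\bar G_1=\psi/\ell$ and $\bar G_3=\psi w/\ell^2$. Finally, $I''/I'=\ell'/\ell-1/y+1/(1-y)$, and
$$\ell\Big(\frac{\rho\lambda_1}{1-y}-\frac{\lambda_*}{\ell_0y}\Big)+\frac wy-\frac w{1-y}=(\ell_0+\rho)\Big(\rho\lambda_1-\frac{\lambda_*}{\ell_0}\Big).$$
These identities give $\bar G_2/\bar G_3=\omega/w-\ell'/\ell$, as required. ∎

We measure distance from $\Gamma$ by the Lipschitz function $V=\sqrt{U+1/N}$. Near $\Gamma$ we have $\mathcal LU\le-cU+C|s|a\sqrt U+C/N$ for every $s$. By concavity, $\mathcal LV\le\mathcal LU/(2V)$, so
$$\mathcal LV\le-cV+C\big(|s|a+N^{-1/2}\big).\tag{5}$$

## 3. Comparison of generators

In Sections 3–5 we assume $s\to0$. Put
$$\varepsilon=|s|+1/N,\qquad \eta=\varepsilon^{1/3}+|u(0)|^{1/2},$$
where $u(0)$ refers to the initial state of Section 1.1. Then
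$$\eta\to0,\qquad V(0)=o(\eta),\qquad N\eta^2\gg N\varepsilon+\log N.\tag{6}$$
Let $\tau$ be the first time that $x=0$, $m=0$ or $V\ge\eta$. Call a state *good* if $V\le\eta/2$.

For a number $h=O(\varepsilon)$, define
$$Y_h=\Phi-(c_3h-c_1s-c_2/N)\,xv/g.$$
The correction is $O(\varepsilon\psi)$. Hence $Y_h\in[0,1]$, $Y_h=\Phi(1+O(\varepsilon))$ and $1-Y_h=(1-\Phi)(1+O(\varepsilon))$.

**Lemma 5.** Let $Y=Y_h$, and consider a state with $V<\eta$. Put $H_j=N^{1-j}\sup|H^{(j)}|$, with the supremum over points of $[0,1]$ within $C/N$ of $Y$, where $H$ is assumed to be $C^3$. Then
$$\mathcal L[H(Y)]=\mathcal GH(Y)+c_3xv\Big(hH'(Y)+\frac{H''(Y)}N\Big)+O\Big(\psi\big[(|\xi|+\varepsilon)(\varepsilon H_1+H_2)+H_3\big]\Big).$$
The implied constant does not depend on $H$.

*Proof.* No jump changes both $x$ and $v$, so (2) gives
$$\mathcal L(-xv/g)=xv+O\big(\psi(|\xi|+\varepsilon)\big).$$
Since $\Phi$ is constant along the flow with $s=0$, Taylor's formula and (4) give $\mathcal L\Phi=sG_1+G_2/N+O(\psi\varepsilon/N)$. By Lemma 4,
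$$\mathcal LY=s\bar G_1(Y)+\bar G_2(Y)/N+c_3hxv+O\big(\varepsilon\psi(|\xi|+\varepsilon)\big).$$
Next, (4) gives $N\nabla_eY=\partial_e\Phi+O(\varepsilon\pi_e)$. Therefore
$$\frac N2\sum_eq_e(\nabla_eY)^2=\frac1N\Big[\bar G_3(Y)+c_3xv+O\big(\psi(|\xi|+\varepsilon)\big)\Big],\qquad N\sum_eq_e|\nabla_eY|^3\le \frac{C\psi}{N^2}.$$
Insert these estimates in the Taylor expansion of $H$ and use Lemma 4. ∎

**Lemma 6.**

(i) From any state with $V<\eta$, we have $\mathbb E\int_0^\tau\psi\,dt\le CNe^{CN\varepsilon}\,\mathbb P(m_\tau>0)$.

(ii) From a good state, $\mathbb P(V_\tau\ge\eta)\le e^{-cN\eta^2}$. From the initial state, all states visited during $[0,\tau]$ are good, except with probability at most $e^{-cN\eta^2}$.

*Proof.* Take $H(y)=e^{MN\varepsilon y}-1$ and $h=-M\varepsilon$, with a constant $M$ such that $|k_{Ns}|\le(M-1)N\varepsilon$. Lemma 5 gives
$$\mathcal L[H(Y)]\ge c\,\psi\,\varepsilon H'(Y)\ge c\psi/N.$$
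Before $\tau$ we have $\psi\ge c/N$. Dynkin's formula gives first $\mathbb E\tau\le CN^2e^{CN\varepsilon}$, and then (i).

For (ii), let $\vartheta=c_0\eta$. Since $V$ has jumps of size $O(1/N)$,
$$\mathcal Le^{\vartheta NV}\le\vartheta Ne^{\vartheta NV}(\mathcal LV+C\vartheta).$$
By (5), this is nonpositive on $\{V\ge\eta/8\}$ if $c_0$ is small. So for any stopping time $\tau'\le\tau$,
$$\mathbb Ee^{\vartheta NV(\tau')}\le e^{\vartheta NV(0)}+CNe^{c_0N\eta^2/8}\,\mathbb E\tau.$$
Both claims follow from (6) and Markov's inequality. ∎

By (6), the exceptional probabilities in (ii) are $o(N^{-C}e^{-CN\varepsilon})$ for every $C$. They are thus negligible relative to all the probabilities computed below.

**Lemma 7.** For small $\delta>0$, from any state with $V<\eta$ and $X\le\delta/\varepsilon$,
$$\mathbb P\big(\tau>\delta^{1/4}/\varepsilon\ \text{ or }\ m_\tau=0\big)\le C\delta^{1/4}.$$

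*Proof.* Take $h=0$, $Z=N(1-Y)\sim X$ and $H=\sqrt{Z+M}-\sqrt M$. Lemma 5 gives, with constants independent of large $M$,
$$\mathcal LH\le N\psi\,(Z+M)^{-3/2}\big[-c+C\varepsilon(Z+M)+C\eta+C/M\big].$$
Fix $M$ large and $c_0<1/2$ small. Then $\mathcal LH\le-c\sqrt\varepsilon$ on $\{0<Z\le c_0/\varepsilon\}$.

Stop at $\tau$ or on leaving this set. Initially $H\le C\sqrt{\delta/\varepsilon}$. The stopping time therefore has mean at most $C\sqrt\delta/\varepsilon$, and the probability of stopping with $Z>c_0/\varepsilon$ is at most $C\sqrt\delta$. Markov's inequality finishes the proof. ∎

## 4. Proof of Theorem 1 when $s\to0$

For $|s'-s|\le\varepsilon$, take $H=\Psi_{Ns'}$ and $h=k_{Ns'}(0)/N$, and put $G(y)=\psi(y)H'(y)$. Then $H_j\le C\varepsilon^{j-1}H'$ and $hH'+H''/N=O(\varepsilon yH')$. Lemma 5 becomes
$$\mathcal L[H(Y)]=G(Y)\Big[\frac{s-s'}{\ell(Y)}+O\big(\varepsilon(|\xi|+\varepsilon)\big)\Big].\tag{7}$$

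Let $s^\pm=s\pm M\varepsilon\eta$ with $M$ large. Up to time $\tau$, the process $H(Y)$ is a supermartingale for $s'=s^+$ and a submartingale for $s'=s^-$. By (3), its initial value is $(1+o(1))/N$. Optional stopping and Lemma 6 give
$$\frac{1-o(1)}{N\Psi(Ns^-)}\le\mathbb P(\mathrm{Fix})\le\frac{1+o(1)}{N\Psi(Ns^+)}.\tag{8}$$

Since $\int_0^y\ell/w\asymp y$, differentiation under the integral gives
$$0\le-(\log\Psi)'(S)\le \frac{C}{1+\max(S,0)}.\tag{9}$$
If $Ns$ is bounded below, then $\Psi(Ns^\pm)/\Psi(Ns)=1+O(\eta)$, which proves (a) in this case. If $Ns\to-\infty$, the ratio is $e^{o(N|s|)}$, and Laplace's method gives (b).

It remains to prove (a) when $Ns\to-\infty$ and $N\varepsilon^2\to0$. We use $V$ to absorb the error in (7). Since $|G^{(j)}|\le C(N\varepsilon)^jH'$, Lemma 5 and (4) give
$$|\mathcal L[G(Y)]|\le CN\varepsilon^2G(Y),\qquad N\sum_eq_e\,|\nabla_eG(Y)|\,|\nabla_eV|\le C\varepsilon G(Y).$$
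Together with (5) and $N\varepsilon^2\to0$, this shows
$$\mathcal L[G(Y)V]\le G(Y)\big(-cV+CN^{-1/2}\big).$$

The error in (7) is now $O(\varepsilon G(Y)V)$. Choose $M$ large, then $M'$ large, and redefine $s^\pm=s\pm M'\varepsilon N^{-1/2}$. With $s'=s^\pm$, the process
$$H(Y)\pm M\varepsilon\,G(Y)V$$
is a supermartingale for the upper sign and a submartingale for the lower sign. The term $M\varepsilon G(Y)V$ is nonnegative, vanishes on both faces, and is initially $o(1/N)$. So (8) holds with the new $s^\pm$. Since $N|s^\pm-s|\to0$, (9) completes the proof. ∎

## 5. Proof of Theorem 2(a)

Fix $\vartheta\ge0$. Let $\chi:[0,1]\to[0,1]$ be smooth, equal to $1$ on $[0,1-2\delta]$ and to $0$ on $[1-\delta,1]$. The problem $\mathcal A_S\varphi=\vartheta\chi\varphi$, $\varphi(0)=0$, $\varphi'(0)=1$ is equivalent to
$$\varphi(y)=\frac{\Psi_S(y)}{\ell_0}+\vartheta\int_0^y\frac{(\Psi_S(y)-\Psi_S(z))\,\ell(z)^2}{z(1-z)w(z)\Psi_S'(z)}\,\chi(z)\varphi(z)\,dz.$$
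Because $y-z\le y(1-z)$, this is a Volterra equation for $\varphi(y)/y$ with a bounded nonnegative kernel. The same is true for $\chi\equiv1$.

The Neumann series shows that $\varphi$ and $\varphi_\vartheta$ exist uniquely, that $\varphi(1)\to\varphi_\vartheta(1)$ as $\delta\to0$, and that $\varphi_\vartheta(1)$ is continuous in $\vartheta$. Also $\varphi$ is smooth on $[0,1]$. Indeed it is $C^1$, and $\varphi\in C^j$ implies $\varphi/y\in C^{j-1}$, hence $\varphi''\in C^{j-1}$.

Lemma 5 with $h=-\varphi''(0)/N$ gives
$$\mathcal L[\varphi(Y)]=\frac\vartheta N(\chi\varphi)(Y)+o(\psi/N).$$
By Section 4, $\mathbb P(m_\tau>0)=O(1/N)$, so Lemma 6(i) gives $\mathbb E\int_0^\tau\psi\,dt=O(1)$. By Dynkin's formula,
$$\mathbb E\Big[e^{-\frac\vartheta N\int_0^\tau\chi(Y)dt}\,\varphi(Y(\tau))\Big]=\frac{1+o(1)}{N\ell_0}.$$
Dividing by $\mathbb P(\mathrm{Fix})\sim1/(N\ell_0\varphi_0(1))$, we obtain
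$$\mathbb E\Big[e^{-\frac\vartheta N\int_0^\tau\chi(Y)dt}\,\Big|\,\mathrm{Fix}\Big]\to\frac{\varphi_0(1)}{\varphi(1)}.$$

To remove the cutoff, let $\tau_\delta$ be the first time that $x\le3\delta$. Before $\tau_\delta\wedge\tau$ we have $\chi(Y)=1$. Applying Lemma 7 at $\tau_\delta$ gives $\mathbb P(\tau_\delta<\tau)\le2\,\mathbb P(m_\tau>0)\le C/N$, and then
$$\mathbb P\big(\tau-\tau_\delta>C\delta^{1/4}N\big)\le C\delta^{1/4}/N.$$
Given Fix, $T=\tau$ with probability tending to one. Letting $\delta\to0$ proves convergence of the Laplace transforms, and hence (a). ∎

## 6. The sweep when $Ns\to\infty$

We now assume $Ns\to\infty$ and $s\to s_\infty\in[0,\Delta]$. When $s_\infty=0$ we keep the notation of Section 3.

Let $z^0=(1,0,0)$. Let $z^1$ be the mutant equilibrium, at which $x=0$ and $u=\bar u:=s/(\rho r)$. Put $\tilde m=a+\sigma d/(\gamma+\tilde\lambda)=m(1+O(s))$. By (2),
$$\mathcal L\tilde m=\big(\tilde\lambda+O(|u|)\big)\tilde m,\qquad \mathcal Lx=\big(-s/\rho-r(u-\bar u)\big)x.\tag{10}$$

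We use a small parameter $\delta$ and a large parameter $R$, and put $L=e^{R/4}$. An error is *negligible* if it tends to zero in probability as $K\to\infty$, then $\delta\to0$, then $R\to\infty$. Limits involving $R$ are taken in this order.

We also use the law of large numbers [EK, Ch. 11]: on bounded time intervals, $z$ approaches the solution of (2) in probability, uniformly over bounded sets of starting points.

### 6.1 The first and last phases

Let $t_R=R/\tilde\lambda$ and $Z_R=Ns\,\tilde m(t_R)/\lambda_*$. Let $\mathcal E$ be the event that both types are present at time $t_R$ and $e^{R/2}\le Z_R\le e^{2R}$.

**Lemma 8.** We have $\mathbb P(\mathcal E)\lambda_2/s\to1$. Given $\mathcal E$, $V(t_R)\to0$ in probability as $K\to\infty$. Moreover:

(i) If $s_\infty=0$, then given $\mathcal E$, $e^{-R}Z_R$ converges in law to a standard exponential variable.

(ii) If $s_\infty>0$, let $(\hat A,\hat D)$ be the mutant branching process with $n\equiv r$ and $s=s_\infty$, started from $(1,0)$. Let $\mathcal W$ have the law of
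$$\lim_{t\to\infty}e^{-\tilde\lambda_\infty t}\big(\hat A_t+\sigma\hat D_t/(\gamma+\tilde\lambda_\infty)\big)$$
conditioned to be positive. Given $\mathcal E$, we have $e^{-R}N\tilde m(t_R)\Rightarrow\mathcal W$. The probability that the mutants are extinct at $t_R$ tends to $1-\lim s/\lambda_2$.

*Proof.* Suppose $s_\infty>0$. By the law of large numbers, $\sup_{t\le t_R}V\to0$ in probability. So $(A,D)$ can be coupled to agree with $(\hat A,\hat D)$ up to $t_R$ with probability tending to one. The extinction probability of the branching process is the smaller root of $\lambda_2q^2-(\lambda_2+\lambda_*)q+\lambda_*=0$, taken at the limiting parameters. This root is $1-s/\lambda_2$. The martingale limit in (ii) exists and is almost surely positive on survival [AN, Ch. V]. This proves all claims in this case.

Suppose $s_\infty=0$. The claim about $V$ will follow from Lemma 6 once we know that $\mathbb P(\mathcal E)\asymp s$. Fix $\vartheta>0$ and solve
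$$\dot\vartheta_t=(s/\ell_0)(\vartheta_t^2-\vartheta_t),\qquad\vartheta_{t_R}=\vartheta.$$
Put $h_t=\vartheta_ts\ell_0/\lambda_*$, $Z=Ns\ell_0Y_{h_t}/\lambda_*$ and $f=1-e^{-\vartheta_tZ}$. The term containing $xv$ in Lemma 5 vanishes, and $\dot h_t=O(s^2)$. Expanding the coefficients of $\mathcal G$ at $y=0$ gives, before $\tau$,
$$|(\partial_t+\mathcal L)f|\le CsZe^{-\vartheta_tZ}\Big(\eta+\frac{1+Z}{Ns}\Big)=o(s)f.$$
Hence $\mathbb Ef(t_R\wedge\tau)\sim f(0)\sim\vartheta_0s/\lambda_*$.

Let $\nu_K$ be $\lambda_*/s$ times the law of $Ns\,\tilde m(t_R\wedge\tau)/\lambda_*$. On absorption, $f$ equals $0$ or $1-o(1)$, whatever the time. Using also (3) and Lemma 6, we get
$$\int(1-e^{-\vartheta z})\,\nu_K(dz)\to\frac{\vartheta e^R}{1+\vartheta(e^R-1)}=\int(1-e^{-\vartheta z})\,\nu(dz),$$
where $\nu(dz)=e^R(e^R-1)^{-2}e^{-z/(e^R-1)}dz$. Taking differences at $\vartheta+1$ and $\vartheta$ shows that the Laplace transforms of $(1-e^{-z})\nu_K(dz)$ converge, including at zero. Thus $\nu_K\to\nu$ weakly on $[e^{R/2},e^{2R}]$. Now let $R\to\infty$. ∎

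**Lemma 9.** Start with $X=(1+o(1))L^2/s+O(1)$. Suppose that the state is good if $s_\infty=0$, and that $|z-z^1|$ is negligible if $s_\infty>0$. Then Fix has probability tending to one, $|z(T)-z^1|$ is negligible, and
$$\frac{sT}\rho-\log\frac{L^2}{s+\rho\lambda_1}\Rightarrow\mathsf G_2.$$

*Proof.* Suppose $s_\infty=0$. Take $h=0$ and $Z=Ns(1-Y)/(\rho\lambda_1)$. Fix $t_1,\vartheta>0$, and solve $\dot\vartheta_t=(s/\rho)(\vartheta_t^2+\vartheta_t)$ with value $\vartheta$ at time $\rho t_1/s$. Lemma 5 gives $(\partial_t+\mathcal L)e^{-\vartheta_tZ}=o(s)$ uniformly before $\tau$. Therefore
$$\mathbb Ee^{-\vartheta Z(\tau\wedge\rho t_1/s)}\to\exp\Big(-\frac{L^2}{\rho\lambda_1}\cdot\frac{\vartheta}{e^{t_1}+\vartheta(e^{t_1}-1)}\Big).$$
The limit law has an atom at $0$ of mass $F(t_1)=\exp\big(-L^2/(\rho\lambda_1(e^{t_1}-1))\big)$.

The portmanteau theorem gives $\limsup\mathbb P(Z=0)\le F(t_1)$ at this time. It also gives $\liminf\mathbb P(Z<\delta')\ge F(t_1)$ for every $\delta'>0$. By Lemma 7 and the continuity of $F$, it follows that $\mathbb P(\mathrm{Fix},\,T\le\rho t_1/s)\to F(t_1)$. Now let $L\to\infty$. The claim about $z(T)$ follows from Lemma 6.

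Suppose $s_\infty>0$. On the face $x=0$, the Jacobian of (2) at $z^1$ has trace $-(2-\rho)r(1+\bar u)-\gamma$ and determinant $\gamma\rho r(1+\bar u)$. It is therefore stable, uniformly in $s\in[0,\Delta]$.

By the law of large numbers, $X$ is asymptotically a linear birth–death process on bounded time intervals. Its birth rate is $\lambda_1$ and its death rate is $\lambda_1+s/\rho+j(t)$, where $\int_0^\infty|j|\le C|z(0)-z^1|$.

By Kendall's formula [Ke], one individual has descendants at time $t$ with probability $\big(e^{\Lambda(t)}+\lambda_1\int_0^te^{\Lambda}\big)^{-1}$, where $\Lambda(t)=st/\rho+\int_0^tj$. For large $t$, this probability is asymptotic to $se^{-st/\rho}/(s+\rho\lambda_1)$, up to a factor $e^{O(|z(0)-z^1|)}$. There are $L^2/s+O(1)$ independent families, which gives the Gumbel limit. The remaining claims follow from stability and the law of large numbers. ∎

### 6.2 Passage times

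In the next two lemmas, an error is counted as infinite if the target is not reached while both types are present.

**Lemma 10.** Suppose $s\ge N^{-1/3}$. Let $(\zeta_0,\Lambda_0)=(\tilde m,\tilde\lambda)$ and $(\zeta_1,\Lambda_1)=(x,-s/\rho)$, and fix $i\in\{0,1\}$. Let $\zeta,\zeta'\in[cL^2/(Ns),\delta]$, with $\zeta<\zeta'$ if $i=0$ and $\zeta>\zeta'$ if $i=1$.

Start with $\zeta_i=\zeta$ and $|z-z^i|\le C\delta$, and let $\tau'$ be the time at which $\zeta_i$ crosses $\zeta'$. Then
$$\mathbb E\Big[1\wedge\big(|\Lambda_i\tau'-\log(\zeta'/\zeta)|+|z(\tau')-z^i|\big)\Big]\le C(\delta+1/L)+o(1).$$

*Proof.* Let $V_0=V$ and $\xi^1=\xi(z^1)$. In the coordinates $(x,\xi)$, the drift of $\xi$ differs from its value at $x=0$ by $O\big(x(s+|\xi-\xi^1|)\big)$. Let $U_1$ be a quadratic Lyapunov form in $\xi-\xi^1$ for the stable Jacobian in the proof of Lemma 9, and put $V_1=\sqrt{U_1+1/N}$. As for (5), there is $c_0>0$ such that
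$$\mathcal LV_i\le-cV_i+C(s\zeta_i+N^{-1/2})\quad\text{when }V_i,\zeta_i\le c_0.\tag{11}$$

By (10), $\mathcal L\zeta_i=(\Lambda_i-j)\zeta_i$ with $|j|\le CV_i$. So
$$M_t=\zeta^{-1}\zeta_i(t)\exp\Big(-\Lambda_it+\int_0^tj\Big)$$
is a local martingale, with $d\langle M\rangle\le CM^2\,dt/(N\zeta_i)$.

Let $\tau''$ be the minimum of $\tau'$ and the first time that $|M-1|\ge\frac12$, $\int_0^tV_i\ge1$ or $V_i\ge c_0$. Before $\tau''$ we have $\zeta_i(t)\asymp\zeta e^{\Lambda_it}$. It follows that
$$\tau''\le\frac{C\log N}s,\qquad s\int_0^{\tau''}\zeta_i\,dt\le C\delta,\qquad\int_0^{\tau''}\frac{dt}{N\zeta_i}\le\frac C{L^2}.$$
Thus $\mathbb E(M_{\tau''}-1)^2\le C/L^2$. By (11),
$$\mathbb E\Big[V_i(\tau'')+\int_0^{\tau''}V_i\,dt\Big]\le C\delta+CN^{-1/6}\log N.$$
Hence $\tau''=\tau'$ except with probability $C(\delta+L^{-2})+o(1)$. Taking the logarithm of $M_{\tau'}$ proves the claim, since the relative overshoot at $\tau'$ is $O(L^{-2})$. ∎

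**Lemma 11.** Suppose $s\to0$. Start from a good state with $\Phi=y_0\le\frac12$. Let $\tau'$ be the first time that $\Phi\ge y_1$, where $y_1>\frac12$. Assume $y_*:=\min(y_0,1-y_1)\ge cL^2/(Ns)$. Then
$$\mathbb E\big[1\wedge|s\tau'-I(y_1)+I(y_0)|\big]\le CL^{-1/2}+C(s+N^{-1/2})\log(L/y_*)+o(1).$$

*Proof.* Take $h=0$. Let $\tau''$ be the minimum of $\tau$, $\tau'$ and the first time that $\Phi\le y_0/L$. Up to $\tau''$ we have $Ns\psi\ge cL$. If $H$ is one of $I(y)$, $-1/y$ and $1/(1-y)$, Lemma 5 gives, for large $L$,
$$\mathcal L[H(Y)]=(\psi H')(Y)\Big[\frac s{\ell(Y)}+O\Big(s(|\xi|+s)+\frac1{N\psi}\Big)\Big]\ge cs\psi H'(Y).\tag{12}$$

In particular $1/Y$ is a supermartingale, so the probability of stopping at the lower level is at most $C/L$. Applying Dynkin's formula to $I$ and to $1/(1-y)-1/y$ gives
$$\mathbb E\tau''\le\frac Cs\log\frac L{y_*},\qquad\mathbb E\int_0^{\tau''}\frac{dt}{N\psi}\le\frac{CL}{Nsy_*}\le\frac CL.$$
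By (5), $\mathbb E\int_0^{\tau''}|\xi|\,dt\le C\eta+C(s+N^{-1/2})\mathbb E\tau''$.

For $H=I$, the main term in (12) is exactly $s$. The martingale part of $I(Y)$ has bracket at most $C\int dt/(N\psi)$. Integrating (12) up to $\tau''$ and using these bounds and Lemma 6 proves the lemma. ∎

### 6.3 The connecting orbit

**Lemma 12.** Fix $s\in(0,\Delta]$. System (2) has a unique solution $z^*$ such that $z^*(t)\to z^0$ and $e^{-\tilde\lambda t}\tilde m(z^*(t))\to1$ as $t\to-\infty$. It has the following properties.

(i) If a nonnegative $z$ with $\tilde m(z)>0$ tends to $z^0$, then the solution from $z$, at time $t-\tilde\lambda^{-1}\log\tilde m(z)$, tends to $z^*(t)$.

(ii) As $t\to\infty$, $z^*(t)\to z^1$, and $c_*:=\lim e^{st/\rho}x^*(t)$ exists in $(0,\infty)$.

*Proof.* The point $z^0$ is a hyperbolic saddle with eigenvalues $\tilde\lambda$, $-r$ and $-\gamma s/\tilde\lambda$. Its unstable manifold is one-dimensional, which gives uniqueness.

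Near $z^0$ we have $\frac{d}{dt}\sqrt U\le-c\sqrt U+C\tilde m$ and $\frac d{dt}\log\tilde m=\tilde\lambda+O(\sqrt U)$. So, while $\tilde m$ is below a small constant,
$$\sqrt{U(t)}+\Big|\log\frac{\tilde m(t)}{\tilde m(0)}-\tilde\lambda t\Big|\le C\big(\sqrt{U(0)}+\tilde m(t)\big).$$
The shifted solutions in (i) therefore have subsequential limits, and each limit has the defining properties of $z^*$. This proves existence, nonnegativity and (i).

For (ii), put $W=v+sa$ and $\bar W=r(1+\bar u)\bar u$. Then
$$\dot u=-r(1+u)u+W,\qquad \dot W=-(g-s)W+a\big(\gamma s+r(b-s)u\big).$$
Here $b>s$, $a\le1+u$ and $(g-s)r\bar u=\gamma s+r(b-s)\bar u$. Checking each boundary face shows that the set
$$\{z\ge0:\ 0\le u\le\bar u,\ 0\le W\le\bar W\}$$
is forward invariant. As $t\to-\infty$, the orbit is tangent to the unstable eigenvector, so $W\sim\tilde\lambda a>0$ and $u\sim W/(r+\tilde\lambda)$. Hence $z^*$ lies in this set.

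It follows that $x^*$ decreases to some $x_\infty<1$. The lower limits $u_-,W_-$ of $u,W$ as $t\to\infty$ satisfy
$$r(1+u_-)u_-\ge W_-\ge\frac{(1+u_--x_\infty)\big(\gamma s+r(b-s)u_-\big)}{g-s}>0.$$
So $u_->0$, and hence $x_\infty=0$. The same inequalities now give $u_-\ge\bar u$ and $W_-\ge\bar W$. Thus $z^*(t)\to z^1$.

The convergence is exponential because $z^1$ is a hyperbolic sink. So $\int_0^\infty|u-\bar u|\,dt<\infty$, and integrating $\dot x=-rux$ gives $c_*$. ∎

In Theorem 2(c) and below, $z^*$ and $c_*$ are taken at $s=s_\infty$.

### 6.4 Completion of the proofs

Condition on $\mathcal E$. We construct a stopping time $T'$ at which Lemma 9 applies. If $s\to0$, Lemma 6 lets us assume that all visited states are good. Along subsequences there are three cases.

**Case 1: $s<N^{-1/3}$.** Apply Lemma 11 from time $t_R$, with $1-y_1=L^2/(Ns)$. Here $(s+N^{-1/2})\log N\to0$. Using $s/\tilde\lambda=\ell_0+O(s)$, we get, up to a negligible error,
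$$s(T'-t_R)=\frac s{\tilde\lambda}\log\frac{\ell_0}{\tilde m(t_R)}+\rho\log\frac{Ns}{L^2}.\tag{13}$$

**Case 2: $s\ge N^{-1/3}$ and $s\to0$.** Apply Lemma 10 until $\tilde m$ reaches $\delta$. Then apply Lemma 11 until $\Phi$ reaches $1-\delta/2$, and Lemma 10 until $x$ reaches $L^2/(Ns)$. Up to negligible errors, the three durations multiplied by $s$ are
$$\frac s{\tilde\lambda}\log\frac\delta{\tilde m(t_R)},\qquad-\ell_0\log\frac\delta{\ell_0}-\rho\log\frac\delta2,\qquad\rho\log\frac{\delta Ns}{2L^2}.$$
Their sum again gives (13).

**Case 3: $s_\infty>0$.** Apply Lemma 10 until $\tilde m$ reaches $\delta$. Then run the process for time $R+\tilde\lambda^{-1}\log(1/\delta)$. By the law of large numbers and Lemma 12(i), the resulting state tends to $z^*(R)$ in probability as $K\to\infty$ and then $\delta\to0$.

Now apply Lemma 10 until $x$ reaches $L^2/(Ns)$, with $C|z^*(R)-z^1|$ in place of $\delta$. By Lemma 12(ii), up to a negligible error,
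$$T'-t_R=\frac1{\tilde\lambda}\log\frac1{\tilde m(t_R)}+\frac\rho s\log\frac{c_*Ns}{L^2}.\tag{14}$$

In all three cases, Lemma 9 applied at $T'$ gives $\mathbb P(\mathrm{Fix}\mid\mathcal E)\to1$. In Case 3, this and Lemma 8(ii) give $\mathbb P(\mathrm{Fix})\sim s/\lambda_2$. Since $\Psi(S)\sim\lambda_*/S$ as $S\to\infty$, the proof of Theorem 1 is complete.

By Theorem 1 and Lemma 8, $\mathbb P(\mathcal E)/\mathbb P(\mathrm{Fix})\to1$ in all cases. So the total variation distance between the laws conditioned on $\mathcal E$ and on Fix tends to zero.

Finally, add $t_R=R/\tilde\lambda$ and the time $T-T'$ from Lemma 9 to the durations in (13) and (14). Lemma 8 gives $-\log(e^{-R}Z_R)\Rightarrow\mathsf G_1$ in Cases 1 and 2, and $e^{-R}N\tilde m(t_R)\Rightarrow\mathcal W$ in Case 3. The limit in Lemma 9 is the same for every admissible sequence of starting states, so by the strong Markov property it is independent of the first phase. This proves Theorem 2(b) and (c). ∎
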